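# A short proof of the Cheb-Terrab–Roche theorem on integrating factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheb-Terrab and Roche showed how to find the integrating factors of $y''=\Phi(x,y,y')$ that depend on only two variables, without solving differential equations apart from one linear ODE in one subcase. Their proof of the central case $\mu(x,y')$ uses three lemmas, the last with six cases. We give a short proof in which the determining equations stay linear. If $\Phi_{yy}/\Phi_y$ is not constant, there is a closed formula for $\mu$. If it is constant, the problem is a single linear equation with $y'$ as a parameter. The proof also covers a family of equations on which the original argument fails.

## 1. The theorem

Write $p=y'$ and $D=\partial_x+p\,\partial_y$. An *integrating factor* of $y''=\Phi(x,y,p)$ is a function $\mu$, not identically zero, such that $\mu\,(y''-\Phi)$ is the total derivative of some $R(x,y,p)$. That is,

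$$R_p=\mu,\qquad DR=-\Phi\mu. \tag{1}$$

**Conventions.** The problem is local. Functions are smooth on a real box or holomorphic on a polydisc. The procedure tests finitely many expressions built from $\Phi$. We work where each of them is either identically zero (written $=0$) or nowhere zero (written $\ne0$). This holds near every point of a dense open set. As in [1], we may test identities and perform quadratures, that is, integrate known closed 1-forms.

**Theorem.**

**(a)** *Let $\Phi_y\neq0$. The existence of an integrating factor $\mu(x,p)$, with $\mu_p\ne0$ if the ODE is linear, can be decided by differentiation and elementary operations. All such factors are given by explicit quadrature formulas, with no differential equation left to solve. For one family (Case 2c), the formula also uses roots $p=\pi(x)$ of a non-differential equation $T(x,p)=\mathrm{const}$.*

**(b)** *If $\Phi_x\ne0$, the same holds for factors $\mu(y,p)$. The proviso on linear ODEs is applied after interchanging $x$ and $y$.*

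**(c)** *The existence of a factor $\mu(x,y)$ can be decided in the same way. It is given by one quadrature, except in one subcase where a second order linear ODE remains.*

**Previous work.** The theorem is due to Cheb-Terrab and Roche [1]; an earlier version is [2]. Its core is (a), the Corollary in §2.2 of [1], of which I know no other proof. Part (c) is easier. Its generic case is also attributed in [1] to Sheftel, and the corresponding first integrals were later studied by Muriel and Romero [3]. Gehrs [4] treats analogous problems in higher order.

The proof of (a) in [1] writes $R=F(x,p)+G(x,y)$. It first finds $\mu$ up to a function of $x$, through Cases A–F organized by the ratio $G_{xy}/G_{yy}$. This involves sorting the factors of an expression, a trial that may have to be abandoned, and elimination between nonlinear differential equations. A second lemma recovers the missing function of $x$, and a third treats linear ODEs.

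**What is new.**

1. We use $\nu=-G_y$ as the unknown in place of the ratio, so the determining equations stay linear. The factoring, the trial, the nonlinear elimination and the separate recovery step all disappear. Formula (6) and equation (8) do the work of the three lemmas.
2. We obtain all the factors, with necessary and sufficient existence tests.
3. Case 2c repairs a gap. Case F of [1] claims to reach a linear algebraic equation, but on this family it reaches $0=0$. Section 4 gives an example and proves that quadratures alone do not suffice for this family. Section 4 is not needed for the proof of the theorem.

The quantity $h=\Phi_{yy}/\Phi_y$, the second expression in (5), elimination by differentiating in $p$, and the interchange of variables in (b) already occur in [1]. Writing exactness as closedness of a 1-form with one auxiliary unknown is standard; see [5].

## 2. Proof of (a)

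Let $\mu=\mu(x,p)$. With $\nu=-R_y$, equations (1) say

$$dR=(p\nu-\Phi\mu)\,dx-\nu\,dy+\mu\,dp .$$

By the Poincaré lemma, $R$ exists if and only if this form is closed for some $\nu$. Since $\mu_y=0$, closedness means that $\nu=\nu(x,y)$ and

$$\Phi_y\,\mu=D\nu, \tag{2}$$

$$\mu_x+(\Phi\mu)_p=\nu. \tag{3}$$

Put

$$h=\Phi_{yy}/\Phi_y,\qquad u=D\nu,\qquad w=\nu_y=u_p .$$

Differentiating (2) in $y$ gives the key identity

$$Dw=hu. \tag{4}$$

### Case 1: $h$ is not constant

Identity (4) gives a linear relation between $u$ and $w$.

- If $h_p\neq0$, differentiate (4) twice in $p$. Both $Dw$ and $u$ are affine in $p$, so $h_{pp}\,u=-2h_p\,w$.
- If $h_p=0$, then (4) says $w_x=h\nu_x$ and $w_y=h\nu_y$. Cross-differentiating gives $h_y\nu_x=h_x\nu_y$, that is, $h_y\,u=(Dh)\,w$.

In both relations the coefficient of $w$ is nonzero. If the coefficient of $u$ is zero, then $w=0$. Hence $u=0$ by (4) and $\mu=0$ by (2), so there is no factor. Otherwise $u=\ell w$, where

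$$\ell=\begin{cases}-2h_p/h_{pp}&\text{if } h_p\ne0,\\ p+h_x/h_y&\text{if } h_p=0.\end{cases} \tag{5}$$

Now (4) reads $Dw=h\ell\,w$, and its $p$-derivative is $w_y=(h\ell)_p\,w$. Thus $dw=w\,\omega$, where

$$\omega=h\ell\,dx+(h\ell)_p\,(dy-p\,dx).$$

A solution $w$ that vanishes at one point vanishes identically. So a factor can exist only if $\omega$ is closed. By (2), the only candidate, up to a constant multiple, is then

$$\boxed{\ \mu=\frac{\ell}{\Phi_y}\,\exp\int\omega\ } \tag{6}$$

To test it, define $\nu$ by (3) and check $\mu_y=0$, $\nu_p=0$ and (2). These conditions are linear and homogeneous in $\mu$. The exponential therefore cancels, and the test needs no quadrature.

### Case 2: $h=k$ is constant

Let $E=(e^{ky}-1)/k$, with $E=y$ if $k=0$. Then $E_y=1+kE=e^{ky}$. Since $\Phi_{yy}=k\Phi_y$, we have

$$\Phi=A\,E+B,$$

where $A=e^{-ky}\Phi_y\ne0$ and $B=\Phi-AE$ are known functions of $(x,p)$.

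Identity (4) says $D(\nu_y-k\nu)=0$, so $\nu_y=k\nu+c$ for a constant $c$. Hence $\nu=g+(kg+c)E$ for a function $g(x)$. For such $\nu$, equation (2) is equivalent to

$$\mu=v/A,\qquad v=g'+(kg+c)\,p. \tag{7}$$

Since $(A\mu)_p=kg+c$, the terms containing $E$ cancel in (3), leaving $\mu_x+(B\mu)_p=g$. Multiplied by $A$, this is

$$v_x+Bv_p+\rho v=Ag,\qquad\text{where}\quad \rho=B_p-\frac{A_x+BA_p}{A}.$$

Substituting $v$ gives

$$\boxed{\ g''+Pg'+Qg+Sc=0\ } \tag{8}$$

with coefficients

$$P=\rho+kp,\qquad S=B+p\rho,\qquad Q=kS-A.$$

So the factors are exactly the functions (7) for which $(g,c)\not\equiv(0,0)$ satisfies (8) for all $p$. Such a pair cannot give $\mu=0$, because (3) would then give $\nu=0$.

As $g$ and $c$ do not depend on $p$, equation (8) implies

$$P_p\,g'+Q_p\,g+S_p\,c=0. \tag{9}$$

**Case 2a: $P_p\ne0$ or $Q_p\neq0$.** If $P_p=0$, then (9) is a relation $Ug+Wc=0$ with $U\ne0$. Any such relation leaves only the constant multiples of $(g,c)=(-W/U,\,1)$. We check whether this $g$ is independent of $p$ and satisfies (8).

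If $P_p\ne0$, then (9) reads $g'=\alpha g+\beta c$ with known $\alpha,\beta$. Differentiate this in $p$, and also use it to remove $g'$ and $g''$ from (8). Then (8) is equivalent to $g'=\alpha g+\beta c$ together with

$$\alpha_p\,g+\beta_p\,c=0,\qquad (\alpha_x+\alpha^2+P\alpha+Q)\,g+(\beta_x+\alpha\beta+P\beta+S)\,c=0 .$$

If $g$ has a nonzero coefficient in either relation, we finish as before. Otherwise the two relations either force $c=0$ or say nothing, and the solutions are

$$g=e^{\int\alpha\,dx}\Big(C+\int c\,\beta\,e^{-\int\alpha\,dx}\,dx\Big),\qquad C\text{ constant}.$$

**Case 2b: $P_p=Q_p=0$ and $k=0$.** Here $Q=-A$, so $A=b(x)$. Then $P=B_p-b'/b$, so $B=a(x)p+f(x)$. Thus this case consists exactly of the linear equations $y''=ay'+by+f$ with $b\neq0$.

By (7), $\mu_p=c/b$, so we require $c\ne0$. Then (9) forces $S_p=2a-b'/b=0$. When this holds, (8) is $g''-ag'-bg+cf=0$. Its homogeneous part has the solutions $e^{\pm s}$, where $s=\int\sqrt b\,dx$. Variation of constants gives

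$$g=\frac c2\Big(e^{-s}\int\frac{e^{s}f}{\sqrt b}\,dx-e^{s}\int\frac{e^{-s}f}{\sqrt b}\,dx\Big),$$

with arbitrary constants of integration. In the real setting with $b<0$, take real parts.

**Case 2c: $P_p=Q_p=0$ and $k\ne0$.** Put $Z=B-A/k$. Then $Q=kZ+kp\rho$, and the definition of $\rho$ is unchanged when $B$ is replaced by $Z$. Since $\rho=P-kp$, these two facts give

$$Z=kp^2-Pp+Q/k,\qquad \frac{A_x+ZA_p}{A}=Z_p-\rho=3kp-2P. \tag{10}$$

The second equation shows that $A_p\neq0$. So $S_p=A_p/k\ne0$, and (9) forces $c=0$. Factors therefore exist, and it remains to write down two independent solutions of $g''+Pg'+Qg=0$.

Let $M=A^{-2/3}\exp\big(-\tfrac13\int P\,dx\big)$. By (10),

$$\frac{M_x+ZM_p}{M}=-\tfrac23(3kp-2P)-\tfrac13P=-Z_p .$$

So $M\,(dp-Z\,dx)$ is closed. Let $T(x,p)$ be its integral. Since $T_p=M\ne0$, each level curve of $T$ is locally a graph $p=\pi(x)$, and it satisfies $\pi'=Z(x,\pi)$. For $g=\exp(-k\int\pi\,dx)$ we get

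$$g''+Pg'+Qg=k\,\big(Z(x,\pi)-\pi'\big)\,g=0 .$$

Two different levels give different values of $g'/g$, and hence two independent solutions. This proves (a). ∎

## 3. Proof of (b) and (c)

**(b)** Where $p\ne0$, put $(\tilde x,\tilde y,\tilde p)=(y,x,1/p)$ and $\tilde\Phi=-\Phi/p^3$. Then

$$D+\Phi\,\partial_p=p\,(\partial_{\tilde x}+\tilde p\,\partial_{\tilde y}+\tilde\Phi\,\partial_{\tilde p}).$$

So the two ODEs have the same first integrals $R$, and their factors correspond by $\tilde\mu=R_{\tilde p}=-p^2\mu$. Factors $\mu(y,p)$ correspond to factors $\tilde\mu(\tilde x,\tilde p)$, and $\Phi_x\neq0$ means $\tilde\Phi_{\tilde y}\ne0$. Apply (a). ∎

**(c)** If $\mu=\mu(x,y)$, then $R=\mu p+G(x,y)$. By (1), $\Phi$ must have the form $ap^2+bp+f$ with $a,b,f$ functions of $(x,y)$. Equations (1) then become

$$\mu_y=-a\mu,\qquad G_y=-\mu_x-b\mu,\qquad G_x=-f\mu .$$

Given the first equation, $G$ exists if and only if

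$$L\mu:=\mu_{xx}+b\mu_x+q\mu=0,\qquad q=b_x-f_y+af .$$

Every $\mu$ with $\mu_y=-a\mu$ satisfies

$$(L\mu)_y+a\,L\mu=\Delta\,\mu_x+N\mu, \tag{11}$$

where $\Delta=b_y-2a_x$ and $N=q_y-a_{xx}-ba_x$.

- If $\Delta\neq0$, a factor satisfies $d\mu=-\mu\,\eta$ with $\eta=(N/\Delta)\,dx+a\,dy$. So $\eta$ must be closed, and $\exp(-\int\eta)$ is the only candidate up to a constant multiple. The exponential cancels from the remaining test $L\mu=0$.
- If $\Delta=0$ and $N\ne0$, there is no factor.
- If $\Delta=N=0$, write $\mu=g(x)\,m$ with $m=\exp(-\int a\,dy)$. By (11), $L(gm)/m$ does not depend on $y$. So $L(gm)/m=0$ is a second order linear ODE for $g$, and its nontrivial solutions give all the factors. This is the same exceptional subcase as in [1]. ∎

## 4. Complements

### Examples

The following equations from Kamke's collection are discussed in [1]. In them $f,j$ are arbitrary functions and $a,b,c_0$ are constants. Factors are listed up to a constant multiple.

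| No. | $\Phi$ | Computation | $\mu$ |
|---|---|---|---|
| 37 | $-2yp-f(x)(p+y^2)+j(x)$ | $\ell=p+fy$, $\ \omega=f\,dx$ | $e^{\int f\,dx}$ |
| 226 | $x^2y+xy^2/p$ | $\ell=p+2y/x$, $\ \omega=2\,dx/x$ | $p$ |
| 136 | $f(p)/(x-y)$ | $\ell=p-1$, $\ \omega=-2\,d\log(x-y)$ | $(p-1)/f(p)$ |
| 66 | $a(c_0+bx+y)(1+p^2)^{3/2}$ | $k=P=0$; (9) gives $g=c\,(c_0+bx)$ | $(p+b)(1+p^2)^{-3/2}$ |

### The family missed in [1]

Consider

$$y''=e^y(1+p^2)^{3/2}+1+p^2 .$$

This lies in Case 2c, with $k=1$, $P=0$, $Q=1$ and $T=\arctan p-x$. Its factors are the constant multiples of

$$\mu=\frac{g'+pg}{(1+p^2)^{3/2}},\qquad g=\cos(x+t),\quad t\text{ constant},$$

and their nonzero linear combinations.

The algorithm of [1] sends this equation to its Case F, which claims a linear algebraic equation for $r=g'/g$ (written $p'(x)$ there). No nontrivial such equation exists, because every $r=-\tan(x+t)$ is admissible. In the notation of [1], one finds $\beta=r'+r^2+1$ and $\gamma=0$, so the elimination gives $0=0$.

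### Quadratures alone do not suffice in Case 2c

Call a meromorphic germ *expressible by quadratures* if it lies in a tower of fields of germs

$$\mathbb C(x,y,p)=K_0\subset K_1\subset\dots\subset K_n,$$

where $K_{i+1}=K_i(\theta_i)$ and either $d\theta_i$ or $d\theta_i/\theta_i$ has coefficients in $K_i$. This allows radicals, exponentials and logarithms. Each $K_i$ is closed under differentiation.

**Proposition.** *There is a nonlinear ODE, with $\Phi_y\neq0$ and $\Phi$ expressible by quadratures, that has integrating factors $\mu(x,p)$ but none expressible by quadratures.*

*Proof.* We use the following classical facts of Schwarz [6] and Klein [7]. Let $g''+Q(x)g=0$, with $Q\in\mathbb C(x)$, be the normal form of the hypergeometric equation with exponent differences $\frac12,\frac13,\frac15$. A basis $g_1,g_2$ of its solutions generates a finite Galois extension of $\mathbb C(x)$. The Galois group acts linearly on $(g_1,g_2)$ as the binary icosahedral group $\Gamma\subset SL_2(\mathbb C)$. This group contains $-I$, has no nontrivial abelian quotient, and fixes a nonzero binary form $H$ of degree 12.

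Put

$$v_i=g_i'+pg_i,\qquad A=H(v_1,v_2)^{1/4},\qquad Z=p^2+Q,\qquad \Phi=Ae^y+Z .$$

The ratio $v_2/v_1$ is not constant, so $A\ne0$. By invariance, $A^4\in\mathbb C(x,p)$. Hence $A$ and $\Phi$ are expressible by quadratures.

We have $(\partial_x+Z\partial_p)v_i=p\,v_i$. Since $A$ is homogeneous of degree 3 in $(v_1,v_2)$, it follows that $A_x+ZA_p=3pA$. So $k=1$ and $\rho=-p$, and we are in Case 2c with $P=0$ and the given $Q$. The factors are $\mu=(g'+pg)/A$, where $g$ is a nonzero linear combination of $g_1,g_2$.

Suppose one of them is expressible by quadratures. Then so is $g=(A\mu)_p$; say $g\in K_n$.

Each extension $K_{i+1}/K_i$ is purely transcendental or abelian. Indeed, if $\theta_i$ is algebraic over $K_i$, its conjugates have the same differential or the same logarithmic differential. They therefore differ from $\theta_i$ by additive or multiplicative constants.

The Galois group of $K_0(g_1,g_2)/K_0$ is $\Gamma$. Suppose the same holds over $K_i$. Then $K_i(g_1,g_2)\cap K_{i+1}$ is an abelian extension of $K_i$ whose group is a quotient of $\Gamma$, so it equals $K_i$. Hence the group over $K_{i+1}$ is again $\Gamma$.

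By induction, $-I$ acts as an automorphism of $K_n(g_1,g_2)$ fixing $K_n$. But it sends $g$ to $-g$, a contradiction. ∎
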